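\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Massively Parallel Exact Recovery\\ in the Stochastic Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Stochastic Block Model (SBM), $kn$ vertices form $k$ hidden clusters of size $n$, and edges appear independently, with probability $p$ inside a cluster and $q<p$ between clusters. Li, Peng and Zhu [ESA'23] showed how to recover the clusters exactly in the Massively Parallel Computation (MPC) model with any local memory $s=\Omega(\log n)$. For $3\le r\le O(\log n)$ and
$\frac{p-q}{\sqrt p}\ge\Omega\bigl(k^{\frac12}n^{-\frac12+\frac1{2(r-1)}}\log^7(kn)\bigr)$,
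their algorithm takes $O(kr\log_s n)$ rounds and $\tilde O(m)$ total space, where $m$ is the number of edges. Its correctness rests on an analysis of power iteration by Mukherjee and Zhang.

We give a short, self-contained proof of this theorem. A single count of walks shows that one power of the shifted adjacency matrix is entrywise close to the cluster membership matrix, so each cluster can be found by thresholding a column. The argument uses no theorem from random matrix theory, and it lowers the factor $\log^7(kn)$ to $r\sqrt{\log(kn)}$. Combined with a random projection, it also removes the factor $k$ from the round complexity while keeping the total space at $\tilde O(m)$.
\end{abstract}

\section{Introduction}

Graph clustering asks for a partition of a network into groups that are better connected internally than to one another. Its standard average-case benchmark is the \emph{stochastic block model (SBM)}; see the survey \cite{Abbe18}. In SBM($n,p,q,k$), a set $V$ of $N=kn$ vertices has a hidden partition into \emph{clusters} $V_1,\dots,V_k$ of size $n$. Pairs of vertices become edges independently, with probability $p$ if they share a cluster and with probability $q$ otherwise, where $0<q<p<1$. The task of \emph{exact recovery} is to find the partition from the graph.

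Graphs that are too large for one computer are commonly studied in the \emph{massively parallel computation (MPC)} model \cite{KSV10,GSZ11}. Here the edges are spread over machines with $s$ words of memory each, and the costs are the number of communication rounds and the total space. Cohen-Addad, Mallmann-Trenn and Saulpic \cite{CMS22} gave MPC algorithms for the SBM with constant $k$ and $s=n^{\Omega(1)}$. Li, Peng and Zhu \cite{LPZ23} then treated growing $k$ in the \emph{$s$-space MPC model}, which assumes only $s=\Omega(\log n)$. Their main theorem \cite[Theorem~1.1]{LPZ23} is as follows. Let $3\le r\le O(\log n)$ be an integer, let $p,q\le0.75$ satisfy $\max\{p(1-p),q(1-q)\}\ge C_0\log n/n$, and suppose that
\begin{equation}\label{eq:old}
\frac{p-q}{\sqrt p}\ \ge\ \Omega\Bigl(k^{\frac12}\,n^{-\frac12+\frac1{2(r-1)}}\log^7 N\Bigr).
\end{equation}
Then, with high probability, the clusters can be recovered in $O(kr\log_s n)$ rounds and $\tilde O(m)$ total space.

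The proof in \cite{LPZ23} has two parts. The first separates the clusters by the distances between rows of a matrix power. It imports three estimates from Mukherjee and Zhang \cite{MZ24}, which depend on the spectral norm of a random matrix and on a delicate random partition argument. The second part computes these distances in parallel by expanding the power into terms that are evaluated separately. In this paper we replace the first part by one elementary moment estimate, and the second by repeated matrix--vector multiplication.

\subsection{Our Results}

Throughout, $m$ is the number of edges, logarithms without a base are natural, and $\tilde O(\cdot)$ suppresses powers of $\log N$. An event holds \emph{with high probability} if its probability is $1-O(n^{-1})$. Like the power iteration algorithm of \cite{LPZ23}, our algorithms receive $n,p,q,k$ and $r$ as input.

\begin{theorem}\label{thm:main}
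Let $r\ge3$ be an integer, and let $G$ be drawn from SBM($n,p,q,k$), where
\begin{equation}\label{eq:cond}
\frac{p-q}{\sqrt p}\ \ge\ 700\,r\sqrt{\log N}\cdot k^{\frac12}\,n^{-\frac12+\frac1{2(r-1)}}.
\end{equation}
For every $s=\Omega(\log n)$, there is an algorithm in the $s$-space MPC model that, with high probability, outputs the $k$ hidden clusters in $O(kr\log_s n)$ rounds using $\tilde O(m)$ total space.
\end{theorem}

If $r=O(\log n)$, then $r\sqrt{\log N}=O(\log^{3/2}N)$, so \eqref{eq:old} implies \eqref{eq:cond} for all large $n$. Thus Theorem~\ref{thm:main} contains the main theorem of \cite{LPZ23}. The additional assumptions on $p$ and $q$ are not needed.

Li, Peng and Zhu also show that $O(r\log_s n)$ rounds suffice if the total space is raised to $\tilde O(km)$ \cite[Theorem~1.2]{LPZ23}. A small addition to our proof shows that the extra space is unnecessary.

\begin{theorem}\label{thm:fast}
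In the setting of Theorem~\ref{thm:main}, there is an algorithm that, with high probability, outputs the $k$ hidden clusters in $O(r\log_s n)$ rounds using $\tilde O(m)$ total space.
\end{theorem}

Taking $r=4$ gives $O(\log_s n)$ rounds as soon as $\frac{p-q}{\sqrt p}\ge\Omega(k^{1/2}n^{-1/3}\sqrt{\log N})$, with a large enough constant. For large $n$, this includes the range $\frac{p-q}{\sqrt p}\ge\Omega(k^{3/4}n^{-1/4}\log^{1/4}n)$ of the neighbor counting algorithm in \cite[Theorem~1.3]{LPZ23}. That algorithm, unlike ours, does not need to know $p$ and $q$.

\subsection{Our Techniques}

After a shift and a rescaling, the adjacency matrix becomes $B=P+R/\lambda$. Here $R$ is centered noise, $\lambda=(p-q)n$, and $P_{uv}$ equals $1/n$ if $u,v$ share a cluster and $0$ otherwise. We prove that for $t=2(r-1)$, every \emph{entry} of $B^t$ is within $1/(8n)$ of the corresponding entry of $P$.

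Expand $B^t$ into products of $P$'s and $R$'s. A high moment of an entry of such a product is a sum over tuples of walks, and we handle every product by the same count. The matrix $P$ is stochastic, so a step along $P$ costs nothing. A step along $R$ costs about $\sqrt{Np}$, because in a nonzero term each random entry occurs at least twice. Finally, both ends of each walk are prescribed. We can therefore grow the walk from its two ends and join the pieces at a step along $P$, which gains a factor $1/n$. This is exactly the size of the signal. The only product without such a step is $R^t$, and the factor $n^{1/(2(r-1))}$ in \eqref{eq:cond} is there to pay for it.

\subsection{Related Work}

The closest works are \cite{LPZ23} and \cite{MZ24}. Clustering by powers of the shifted adjacency matrix, and splitting that matrix into signal and noise, come from \cite{MZ24}. From \cite{LPZ23} we keep the outer structure of both algorithms: the clusters are removed one at a time, or are found together from sampled representatives. We also use their way of writing a distance between rows as four entries of a higher power. No result of either paper is used in our proofs. Mao and Zhang \cite{MaoZ23} later analyzed the plain SVD algorithm for growing $k$, again relying on the entrywise inequality of \cite{MZ24}. Vu \cite{Vu18} gave a sequential SVD algorithm that obtains independence by splitting the graph at random.

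Bounding moments by distinguishing new from repeated edges of a walk is a classical method; see F\"uredi and Koml\'os \cite{FK81}. Erd\H{o}s, Knowles, Yau and Yin \cite{EKYY13} and Eldridge, Belkin and Wang \cite{EBW18} used high moments to control the entries of a power of the noise matrix applied to a fixed vector. Lemma~\ref{lem:moment} belongs to this family. What we add is to put the signal matrix into the same count and to close each walk at a signal step, so that no perturbation argument is needed afterwards. Centered walk counts between two vertices were used for partial recovery in sparse graphs by Mossel, Neeman and Sly \cite{MNS18}.

The idea behind Theorem~\ref{thm:fast}, applying a matrix polynomial to a few random vectors in order to sketch a spectral embedding, appears in Tremblay et al.\ \cite{TPGV16} and in Macgregor \cite{Mac23}.

\section{Preliminaries}

We take $V=[N]=\{1,\dots,N\}$ with $N\ge2$, and write $u\sim v$ if $u$ and $v$ lie in the same cluster. The vector $\one_v$ is the indicator of $v$, and $M_u$ is row $u$ of a matrix $M$. We write $\|\cdot\|$ for the Euclidean norm and its operator norm, and $\|X\|_{L^h}=(\E|X|^h)^{1/h}$ for a random variable $X$.

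\bigskip
\noindent\textbf{The matrices}\quad
Let $A$ be the adjacency matrix of $G$, and let $J$ be the $N\times N$ all-ones matrix. Put
\[
t=2(r-1),\qquad \lambda=(p-q)n,\qquad B=\frac{A+pI-qJ}{\lambda},\qquad R=A-\E A.
\]
Let $P_{uv}=1/n$ if $u\sim v$, and $P_{uv}=0$ otherwise. Then $P$ is symmetric, its rows sum to $1$, and $P^2=P$. Since $\E A+pI-qJ=\lambda P$, we have
\[
B=P+R/\lambda .
\]

\bigskip
\noindent\textbf{The parameters}\quad
We assume \eqref{eq:cond} from now on. Multiplying it by $n\sqrt p$ gives the first inequality below, and the second follows from $\lambda\le np$:
\begin{equation}\label{eq:lambda}
\lambda\ \ge\ 700\,r\,n^{1/t}\sqrt{Np\log N},
\qquad\qquad
np\ \ge\ \frac{\lambda^2}{np}\ \ge\ 700^2r^2k\log N.
\end{equation}
In particular, $k\le n$, $\lambda\ge1$, $t\le N$ and $N\ge100$. The number of edges inside clusters is binomial with mean $\mu=N(n-1)p/2\ge2kN$. By Chebyshev's inequality, it is less than $\mu/2$ with probability at most $4/\mu$. Hence
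\begin{equation}\label{eq:edges}
m\ge kN\quad\text{with high probability.}
\end{equation}

\bigskip
\noindent\textbf{The MPC model}\quad
The machines are numbered, and each holds $s$ words of $O(\log n)$ bits. In one round, a machine computes locally and then sends and receives at most $s$ words. Initially the edges are distributed arbitrarily. A \emph{record} is a tuple of $O(1)$ words, and $\log_s n$ is rounded up to an integer. The following standard primitives are the only outside results needed for Theorem~\ref{thm:main}.

\begin{theorem}[\cite{Goodrich99,GSZ11}]\label{thm:sort}
A list of $T\le n^{O(1)}$ records can be sorted deterministically in $O(\log_s n)$ rounds and $\tilde O(T)$ total space. The same bounds hold for computing all prefix sums of the list under an associative operation on records.
\end{theorem}

\section{Implementing Basic Operations in the $s$-space MPC Model}

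\noindent\textbf{\textsc{Aggregate}}\quad
Given records that each carry a key and a value, this operation tells every record the sum (or the minimum) of all values with its key. It has the cost stated in Theorem~\ref{thm:sort}. Indeed, sort by key, take prefix sums that restart whenever the key changes, and copy the last sum for each key backwards by a second prefix computation. A \emph{lookup} is the special case in which one record with each key holds a value and the others hold $0$.

\bigskip
\noindent\textbf{\textsc{Power}}\quad
This operation applies a power of $B$ to a few vectors. We round after each multiplication, so that every number fits in a record even when $r$ is not constant.

\begin{lemma}\label{lem:power}
Suppose that all entries of $B^t$ are at most $2/n$ in absolute value, and let $1\le i\le t$. Given $O(\log N)$ vectors $x\in\{-1,0,1\}^V$, we can compute all the vectors $B^ix$, with error at most $1/(100n)$ in each entry, in $O(r\log_s n)$ rounds and $\tilde O(m+N)$ total space.
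\end{lemma}

\begin{proof}
Consider first one vector. For any $y\in\mathbb R^V$,
\[
(By)_u=\frac1\lambda\Bigl(\,\sum_{w:\,A_{uw}=1}y_w\;+\;p\,y_u\;-\;q\sum_{w\in V}y_w\Bigr).
\]
Keep a record for each vertex and for each orientation $(u,w)$ of each edge. One lookup brings $y_w$ to the records $(u,w)$, and two more calls to \textsc{Aggregate} produce the two sums. Starting from $y^{(0)}=x$, we use this to compute $y^{(a)}=By^{(a-1)}+\xi^{(a)}$ for $a=1,\dots,i$. Here the entries of $y^{(a)}$ are rounded to multiples of $N^{-5}$, and the entries of the error $\xi^{(a)}$ are at most $N^{-5}$ in absolute value.

Since $B$ is symmetric, $\|B\|^t=\|B^t\|\le N\cdot2/n=2k$. Hence $\|B^a\|\le2k$ for all $0\le a\le t$, and for every $a\le i$,
\[
\|y^{(a)}-B^ax\|=\Bigl\|\sum_{b=1}^aB^{a-b}\xi^{(b)}\Bigr\|\le t\cdot2k\cdot N^{-4}\le\frac1{100n}.
\]
Also $\|y^{(a)}\|\le2k\sqrt N+1$. So all stored numbers have $O(\log n)$ bits, and, as $\lambda\ge1$, it suffices to know $p$ and $q$ to $O(\log n)$ bits.

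For several vectors, number the edges by a prefix sum and use a lookup to make one copy of the edge list per vector. Then process the copies together, with the index of the vector added to each key.
\end{proof}

\section{The Algorithm Based on Power Iterations}\label{sec:power}

We first analyze a sequential algorithm, and then run it in the MPC model to prove Theorem~\ref{thm:main}.

\subsection{A Sequential Algorithm Based on Thresholding a Column}

\begin{algorithm}[ht]
\caption{\textsc{ThresholdColumn}($G,n,p,q,k,r$)}\label{alg:column}
\begin{algorithmic}[1]
\FOR{$i=1,\dots,k$}
\STATE Let $v$ be the smallest vertex without a label
\STATE Compute $y=B^t\one_v$
\STATE Give label $i$ to every vertex $u$ with $y_u>1/(2n)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

The correctness of Algorithm~\ref{alg:column} comes from the following estimate.

\begin{theorem}\label{thm:entry}
With probability at least $1-1/N$,
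\begin{equation}\label{eq:entry}
\bigl|(B^t)_{uv}-P_{uv}\bigr|\le\frac1{8n}\qquad\text{for all }u,v\in V.
\end{equation}
\end{theorem}

We prove it by bounding each term in the expansion of $(P+R/\lambda)^t$.

\begin{lemma}\label{lem:moment}
Let $W=M_1\cdots M_t$, where $j\ge1$ of the factors equal $R$ and the others equal $P$. Put $\kappa=1/n$ if $j<t$, and $\kappa=1$ if $j=t$. For every even $h\ge2$ with $hj\le Np$ and all $u,v\in V$,
\[
\|W_{uv}\|_{L^h}\le\kappa\,(4hjNp)^{j/2}.
\]
\end{lemma}

\begin{proof}
The entry $W_{uv}$ is the sum of $\prod_{i}(M_i)_{x_{i-1}x_i}$ over all \emph{walks}, that is, vertex sequences $u=x_0,x_1,\dots,x_t=v$. Thus $\E W_{uv}^h$ is a sum over $h$-tuples of walks. Step $i$ of a walk \emph{crosses} the unordered pair $\{x_{i-1},x_i\}$, and is a $P$-step or an $R$-step according to $M_i$. A tuple has $L=hj$ $R$-steps in all.

The entries of $R$ at distinct unordered pairs are independent and centered, and $\E|R_{xy}|^a\le\E R_{xy}^2\le p$ for $a\ge2$. So a tuple contributes $0$ if some pair is crossed by exactly one $R$-step. In any other tuple, the $R$-steps cross $f\le L/2$ distinct pairs. Its contribution is then at most its \emph{weight}, defined as $p^f$ times the product of $P_{xy}$ over its $P$-steps.

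To add up the weights, fix a position $c\in[t]$, with $M_c=P$ if $j<t$. We build a tuple one walk at a time. In each walk, we take steps $1,\dots,c-1$ forwards from $u$, then steps $t,\dots,c+1$ backwards from $v$, and finally the \emph{closing} step $c$. A closing step has both ends already determined. Every other step has one end determined and chooses the other. Call an $R$-step \emph{fresh} if no earlier $R$-step in this order crosses the same pair, and \emph{repeated} otherwise. The weight is a product of one factor per step: $P_{xy}$ for a $P$-step, $p$ for a fresh step, and $1$ for a repeated step.

Prescribe which $f\le L/2$ of the $R$-steps are fresh; there are at most $2^L$ ways to do this. Whatever the earlier choices were, the factors of the choices available at a given step sum to at most
\begin{itemize}
\item $1$ for a $P$-step, since the rows of $P$ sum to $1$, and $1/n$ if this step is closing;
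\item $Np$ for a fresh step, since it has at most $N$ choices;
\item $L$ for a repeated step, since it must cross one of at most $L$ earlier pairs.
\end{itemize}
Summing over the choices from last to first, the tuples with the prescribed fresh steps have total weight at most $\kappa^h(Np)^fL^{L-f}$. This is at most $\kappa^h(LNp)^{L/2}$, because $f\le L/2$ and $L\le Np$. Therefore $\E W_{uv}^h\le\kappa^h(4LNp)^{L/2}$, and we take $h$-th roots.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:entry}}]
Let $h$ be the least even integer with $h\ge3\log N$. Then $h\le6\log N$, and \eqref{eq:lambda} gives $ht\le Np$ and
\[
\varepsilon:=\frac{2e\,t\,n^{1/t}\sqrt{hNp}}{\lambda}\le\frac{4e\sqrt6}{700}<\frac1{25}.
\]
Since $P^t=P$, the matrix $B^t-P$ is the sum of $\lambda^{-j}W$ over all products $W$ in Lemma~\ref{lem:moment}. There are $\binom tj\le(et/j)^j$ products for each $j$, and $\kappa\le n^{j/t}/n$ in both cases of the lemma. By the triangle inequality in $L^h$,
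\[
\bigl\|(B^t-P)_{uv}\bigr\|_{L^h}
\le\sum_{j=1}^t\Bigl(\frac{et}{j}\Bigr)^{j}\,\frac{n^{j/t}}{n}\,\frac{(4hjNp)^{j/2}}{\lambda^j}
\le\frac1n\sum_{j\ge1}\varepsilon^j\le\frac1{24n}.
\]
By Markov's inequality for the $h$-th moment, a given pair $u,v$ violates \eqref{eq:entry} with probability at most $3^{-h}\le N^{-3}$. A union bound over the $N^2$ pairs finishes the proof.
\end{proof}

\subsection{The MPC Algorithm}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Assume \eqref{eq:edges} and \eqref{eq:entry}, which hold with high probability. Run Algorithm~\ref{alg:column}, finding $v$ by \textsc{Aggregate} and computing $y$ by Lemma~\ref{lem:power}, whose hypothesis follows from \eqref{eq:entry}. For every $v$, the exact value $(B^t\one_v)_u$ is at least $7/(8n)$ if $u\sim v$, and at most $1/(8n)$ otherwise. An error of $1/(100n)$ does not affect the comparison with $1/(2n)$. So each iteration labels precisely the cluster of $v$, and $k$ iterations label all the clusters. An iteration takes $O(r\log_s n)$ rounds, and all iterations reuse the same $\tilde O(m+N)=\tilde O(m)$ space.
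\end{proof}

\section{The Algorithm Based on Random Projections}

To prove Theorem~\ref{thm:fast}, we replace the $k$ columns by $O(\log N)$ random vectors. We use the following form of the Johnson--Lindenstrauss lemma, which is the case $\epsilon=1/4$, $\beta=1$ of \cite[Theorem~1.1]{Ach03}.

\begin{lemma}[\cite{Ach03}]\label{lem:jl}
Fix $N$ row vectors in $\mathbb R^N$, and let $Z$ be an $N\times d$ matrix of independent uniform signs, where $d\ge240\log N$. With probability at least $1-1/N$, every two of the vectors $x,y$ satisfy
\[
\tfrac34\,d\,\|x-y\|^2\le\|xZ-yZ\|^2\le\tfrac54\,d\,\|x-y\|^2.
\]
\end{lemma}

\begin{algorithm}[ht]
\caption{\textsc{ProjectRows}($G,n,p,q,k,r$)}\label{alg:project}
\begin{algorithmic}[1]
\STATE Draw $Z\in\{\pm1\}^{N\times d}$ uniformly, with $d=\lceil240\log N\rceil$, and compute $Y=B^{r-1}Z$
\STATE Draw vertices $v_1,\dots,v_\ell$ independently and uniformly, with $\ell=\lceil2k\log N\rceil$
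\STATE Label each vertex $u$ by the least $a\in[\ell]$ with $\|Y_u-Y_{v_a}\|^2\le d/n$
\end{algorithmic}
\end{algorithm}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:fast}}]
Again assume \eqref{eq:edges} and \eqref{eq:entry}. Since $B$ is symmetric and $t=2(r-1)$,
\[
\|(B^{r-1})_u-(B^{r-1})_v\|^2=(B^t)_{uu}+(B^t)_{vv}-2(B^t)_{uv}.
\]
By \eqref{eq:entry}, this is at most $1/(2n)$ if $u\sim v$, and at least $3/(2n)$ otherwise. Apply Lemma~\ref{lem:jl} to the rows of $B^{r-1}$. With high probability, for all $u,v$, the distance $\|Y_u-Y_v\|$ is at most $0.8\sqrt{d/n}$ if $u\sim v$, and at least $1.06\sqrt{d/n}$ otherwise. Computing $Y$ by Lemma~\ref{lem:power} changes each distance by at most $0.02\sqrt{d/n}$. So the test in line~3 of Algorithm~\ref{alg:project} accepts exactly when $u\sim v_a$. The sample misses some cluster with probability at most $k(1-1/k)^\ell\le1/N$. If it misses none, then two vertices receive the same label exactly when they share a cluster.

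Line~1 takes $O(r\log_s n)$ rounds and $\tilde O(m)$ space. For line~3, the machines use their own numbers to create one record for each triple $(u,a,i)\in[N]\times[\ell]\times[d]$. There are $\tilde O(kN)$ such records, which is $\tilde O(m)$ by \eqref{eq:edges}. Each record looks up $v_a$, and then $Y_{ui}$ and $Y_{v_ai}$. One call to \textsc{Aggregate} sums $(Y_{ui}-Y_{v_ai})^2$ over $i$, and another finds the least accepted $a$ for each $u$. These steps take $O(\log_s n)$ further rounds.
\end{proof}

\end{document}
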